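\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathrm{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Cuntz semigroups with coefficients]{Cuntz semigroups with coefficients of finite nuclear dimension do not classify AH algebras}
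\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many unital AH algebras $A$, no two stably isomorphic, for which the functors $D\mapsto\Cu(A\otimes D)$ are naturally isomorphic on all separable C$^*$-algebras of locally finite nuclear dimension. All irreducible representations of these algebras are finite dimensional. For locally subhomogeneous coefficients $D$, we also obtain such families of simple AH algebras, and of $\mathcal Z$-stable A$\T$ algebras. Thus classification by $\Cu(\CC(\T,\cdot))$ fails if either simplicity or $\mathcal Z$-stability is dropped, and no choice of subhomogeneous algebras in place of $\CC(\T)$ restores it.
\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup sees a good deal that the Elliott invariant does not. Toms used it to separate simple AH algebras with the same $\K$-theory and traces \cite{toms}, and Robert used a variant of it to classify a large class of non-simple algebras with trivial $\K_1$ \cite{robertnccw}. What it misses can often be retrieved by first tensoring with a fixed algebra. Extending work of Tikuisis \cite{tikuisis}, Antoine, Dadarlat, Perera and Santiago showed that $\Cu(\CC(\T,A))$ carries the same information as the Elliott invariant when $A$ is simple, separable, unital, nuclear, finite and $\mathcal Z$-stable, and they suggested this semigroup as an invariant for non-simple algebras \cite{adps}. In the same spirit, Robert and Santiago found that tensoring with $\CC_0(0,1]$ separates some homomorphisms that the Cuntz semigroup alone does not \cite{rs}.

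This raises the question whether, with a suitable supply of coefficient algebras $D$, the semigroups $\Cu(A\otimes D)$ give a complete invariant beyond the simple $\mathcal Z$-stable case. The most generous way to pose it is to use a whole class $\mathcal D$ of coefficients at once, and to remember all the maps between them. Let us call two unital nuclear C$^*$-algebras $A$ and $B$ \emph{$\mathcal D$-indistinguishable} if there are isomorphisms of ordered semigroups
\[
\alpha_D\colon\Cu(A\otimes D)\to\Cu(B\otimes D)\,,\qquad D\in\mathcal D\,,
\]
which are natural for all $^*$-homomorphisms between members of $\mathcal D$ and satisfy $\alpha_D([1_A\otimes x])=[1_B\otimes x]$ for $x\in (D\otimes\KK)_+$. We answer the question in the negative for very large classes $\mathcal D$.

\begin{theorem*}
In each of the following cases there are continuum many separable unital C$^*$-algebras of the stated kind that are pairwise $\mathcal D$-indistinguishable, and no two of which are stably isomorphic.
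\begin{enumerate}[{\rm (i)}]
\item The algebras are AH and all their irreducible representations are finite dimensional, and $\mathcal D$ consists of all separable C$^*$-algebras of locally finite nuclear dimension.
\item The algebras are simple and AH, and $\mathcal D$ consists of all separable, locally subhomogeneous C$^*$-algebras.
\item The algebras are A$\T$ and absorb the CAR algebra, and $\mathcal D$ is as in {\rm (ii)}.
\end{enumerate}
\end{theorem*}

The class in (ii) and (iii) contains all separable commutative algebras, the dimension drop algebras, and all ASH algebras, with no restriction on dimension growth. The class in (i) also contains the Toeplitz algebra \cite{wz} and, by \cite{openai}, every separable nuclear $\mathcal Z$-stable algebra. We do not settle the question for completely arbitrary coefficients (see Remark \ref{rem:open}).

The closest earlier result for simple algebras is the recent construction of a simple AH algebra $A$ that is not isomorphic to its opposite \cite{opposite}. Since $\Cu(A^{\mathrm{op}}\otimes D)\cong\Cu(A\otimes D^{\mathrm{op}})$, it shows that commutative coefficients are not enough. That argument depends on identifying $D$ with $D^{\mathrm{op}}$, and it does not give naturality for noncommutative coefficients. In the non-simple case, Gong, Jiang and Li distinguished A$\T$ algebras by the variation of determinants in the connecting maps \cite{gjl} (see also \cite{cantier}), and An, Eilers, Gong and Liu showed that the total Cuntz semigroup is not complete for ASH algebras of real rank zero \cite{aegl}.

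Our inductive systems differ only in whether a ring of equally spaced eigenvalues stands still or rotates. As in \cite{gjl}, rotation is detected by a determinant. In (i) and (ii) it is the determinant of a compression to a subbundle, which an Euler class forces to be invariant at sufficiently many points. This use of Euler classes goes back to Villadsen \cite{villadsen}; compare also \cite{eln}. The main new ingredient is the proof that coefficients cannot detect the rotation. It rests on a comparison theorem for paths of positive elements, obtained in Section 2 and applied in Section 3. Section 4 deals with determinants, and the three families are built in Section 5.

\section{Notation and Preliminaries}

Except for multiplier algebras and sequence algebras, all C$^*$-algebras are separable. We write $\DD$ for the closed unit disc. A homomorphism $\varphi$ and its amplification $\varphi\otimes\mathrm{id}$ are denoted by the same letter, and elements of $D$ are identified with constant functions in $\CC(X,D)$.

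We use the standard notation $\precsim$ for Cuntz subequivalence, $[a]$ for classes in $\Cu(A)$, and $\ll$ for compact containment. The hereditary subalgebra generated by $b$ is $\Her(b)$. The following facts about positive elements are well known (see \cite{rordam}, \cite{cei}).
\begin{enumerate}[{\rm (C1)}]
\item If $a\leq b+\epsilon$, then $(a-\epsilon)_+\precsim b$. Hence $\|a-b\|\leq\epsilon$ implies $(a-\epsilon-\delta)_+\precsim(b-\delta)_+$ for all $\delta\geq0$.
\item If $a\precsim b$ and $\epsilon>0$, there is $x$ with $x^*x=(a-\epsilon)_+$ and $xx^*\in\Her(b)$.
\item We have $[a+b]\leq[a]+[b]$, with equality if $ab=0$. Also, $[(a-\epsilon)_+]\ll[a]$, and these classes have supremum $[a]$.
\item Let $a,b\in\prod A_l/\bigoplus A_l$ be represented by bounded positive sequences $(a_l)$, $(b_l)$. If $a\precsim b$ and $\epsilon>0$, there is $\delta>0$ such that $(a_l-\epsilon)_+\precsim(b_l-\delta)_+$ for all large $l$. Conversely, if $a_l\precsim(b_l-\delta)_+$ for some $\delta>0$ and all large $l$, then $a\precsim b$.
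\end{enumerate}
For the converse in (C4), note that the elements $x_l$ provided by (C2) are bounded and satisfy $x_lx_l^*\leq\delta^{-1}\|a_l\|b_l$.

For $s<t$, let $\chi_{s,t}$ be the function that is $0$ on $(-\infty,s]$, $1$ on $[t,\infty)$, and linear in between. For an open interval $U\subset(0,\infty)$ and $a\geq 0$, put $a_U=g(a)$, where $g\geq0$ is continuous and $\{g>0\}=U$. The class $[a_U]$ does not depend on $g$.

A \emph{trace} is a lower semicontinuous trace with values in $[0,\infty]$, not necessarily densely finite, and $d_\tau$ is the associated functional on the Cuntz semigroup. On a nuclear algebra all functionals are of this form (\cite[Theorem 4.4]{ers}, \cite[Remark 2.29(i)]{bk}). We need two results of Robert, namely \cite[Proposition 2.2.6]{robertcone} and \cite[Proposition 1]{robertdim}, in the following form.
\begin{enumerate}[{\rm (R1)}]
\item Let $E$ be nuclear, and let $x'\ll x$ and $y$ belong to $\Cu(E)$. If $2d_\tau(x)\leq d_\tau(y)$ for every trace $\tau$, then $kx'\leq ky$ for some $k\geq1$.
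\item Let $\dim_{\mathrm{nuc}}E<d$. For $i=1,\dots,d$ there are algebras $F^i=\prod_\lambda F^i_\lambda/\bigoplus_\lambda F^i_\lambda$, with each $F^i_\lambda$ finite dimensional, and completely positive contractive order zero maps $\psi^i\colon E\to F^i$ and $\phi^i\colon F^i\to E_\infty=\prod E/\bigoplus E$, such that $\sum_i\phi^i\psi^i$ is the diagonal embedding.
\end{enumerate}
Order zero maps induce additive, order preserving maps of Cuntz semigroups.

Nuclear dimension is unchanged by stabilization, and $\dim_{\mathrm{nuc}}\CC([0,1],D)\leq2\dim_{\mathrm{nuc}}D+1$ \cite{wz}. An algebra has \emph{locally finite nuclear dimension} (is \emph{locally subhomogeneous}) if every finite subset can be approximated arbitrarily well from a subalgebra of finite nuclear dimension (a subhomogeneous subalgebra). Finitely generated subhomogeneous algebras have finite nuclear dimension \cite{ngwinter}.

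\section{Comparison along paths in algebras of finite nuclear dimension}

In this section we compare a path of positive elements with its initial point. The path moves slowly and is periodic up to conjugation, but it may be arbitrarily long. Our aim is a comparison whose cost does not grow with the length, apart from a remainder which can be made as small as we please. We begin with three lemmas. The first adds such a remainder to the argument of \cite[Theorem 1]{robertdim}.

\begin{lemma}\label{lem:remainder}
Let $\dim_{\mathrm{nuc}}E<d$, and let $x'\ll x$, $u$ and $z$ belong to $\Cu(E)$. Suppose that $2d_\tau(x)\leq d_\tau(u)$ for every trace $\tau$ with $d_\tau(z)<\infty$. Then, for every $M\geq1$, there is $y\in\Cu(E)$ such that
\[
x'\leq du+y\quad\text{and}\quad My\leq dz\,.
\]
\end{lemma}

\begin{proof}
We may assume that $E$ is stable. Choose positive contractions $a,b,c\in E$ with $x'\ll[a]\ll x$, $u=[b]$ and $z=[c]$, and choose $\epsilon>0$ with $x'\leq[(a-(d+3)\epsilon)_+]$. Every trace satisfies $2d_\tau(Mx)\leq d_\tau(Mu+z)$. By (R1), there is $k\geq 1$ with $kM[a]\leq kM[b]+k[c]$.

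Fix $i$, apply the map $\psi^i$ of (R2) to this inequality, and lift $\psi^i(a)$, $\psi^i(b)$, $\psi^i(c)$ to positive contractions $a_\lambda$, $b_\lambda$, $c_\lambda$. By (C4), there is $\delta>0$ such that the support projections $p_\lambda$, $q_\lambda$, $r_\lambda$ of $(a_\lambda-\epsilon)_+$, $(b_\lambda-\delta)_+$, $(c_\lambda-\delta)_+$ satisfy
\[
M\rank p_\lambda\leq M\rank q_\lambda+\rank r_\lambda
\]
in every simple summand of $F^i_\lambda$, for all large $\lambda$. We can therefore split $p_\lambda=p'_\lambda+p''_\lambda$ with $[p'_\lambda]\leq[q_\lambda]$ and $M[p''_\lambda]\leq[r_\lambda]$. This gives projections $p'_i,p''_i\in F^i$ with
\[
\psi^i(a)\leq p_i'+p_i''+\epsilon\,,\qquad[p_i']\leq[\psi^i(b)]\,,\qquad M[p_i'']\leq[\psi^i(c)]\,.
\]

Put $s=\sum_i\phi^i(p_i')$ and $t=\sum_i\phi^i(p_i'')$. Then $a\leq s+t+d\epsilon$. Since $\phi^i\psi^i(b)\leq b$ and $\phi^i\psi^i(c)\leq c$, we also have $[s]\leq d[b]$ and $M[t]\leq d[c]$ in $\Cu(E_\infty)$. Lift $s$ and $t$ to bounded positive sequences. For large $\lambda$,
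\[
a\leq(s_\lambda-\epsilon)_++(t_\lambda-\epsilon)_++(d+3)\epsilon\,,
\]
while $[(s_\lambda-\epsilon)_+]\leq du$ and $M[(t_\lambda-\epsilon)_+]\leq dz$ by (C4). By (C1), we may take $y=[(t_\lambda-\epsilon)_+]$.
\end{proof}

The next lemma is a variant of a perturbation result in \cite{rs}.

\begin{lemma}\label{lem:perturb}
Let $x\in E$, $k\in E_+$ and $\gamma>0$ satisfy $\|x^*x-k\|\leq\gamma$. Then there is $y\in\overline{xE}$ with $y^*y=(k-2\gamma)_+$ and $\|y-x\|\leq4\sqrt\gamma$.
\end{lemma}

\begin{proof}
Let $g(t)=\big((t-2\gamma)/(t-\gamma)\big)^{1/2}$ for $t\geq2\gamma$, and $g(t)=0$ otherwise. Put $z=xg(k)$ and $k'=(k-2\gamma)_+$. Then $k'\leq z^*z\leq k'+2\gamma$, and
\[
\|x-z\|^2\leq\gamma+\sup_{t\geq0}t(1-g(t))^2\leq3\gamma\,.
\]
If $z=v|z|$ is the polar decomposition in $E^{**}$, then $y=v(k')^{1/2}$ lies in $\overline{zE}$, satisfies $y^*y=k'$, and $\|y-z\|\leq\sqrt{2\gamma}$.
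\end{proof}

The third lemma is an instance of the classical trace formula for the index.

\begin{lemma}\label{lem:index}
Let $\tau$ be a densely finite trace on a C$^*$-algebra $I$, and let $F\in1+I$ be a contraction with $\tau(1-F^*F)<\infty$. Then $\tau(1-FF^*)\geq\tau(1-F^*F)$.
\end{lemma}

\begin{proof}
We may assume that both sides are finite. Let $\mathfrak m$ be the ideal of definition of $\tau$. As it is dense in $I$, we can write $F=G+x$ with $x\in\mathfrak m$ and $\|G-1\|<1$. Then $F^*G\in1+\mathfrak m$, so $F^*=G^{-1}+y$ with $y\in\mathfrak m$. Hence $F^*F-FF^*=[G^{-1},x]+[y,F]$ has trace zero.
\end{proof}

\begin{theorem}\label{thm:path}
There is an absolute constant $\gamma>0$ with the following property. Let $E$ be stable with $\dim_{\mathrm{nuc}}E<d$, let $S$ be a unitary multiplier of $E$, and let $s\mapsto R(s)$ be a continuous map $\R\to E$ such that
\[
0\leq R(s)\leq7\,,\qquad R(s+1)=SR(s)S^*\,,\qquad\sup_{0\leq s\leq1}\|R(s)-R(0)\|\leq\gamma\,.
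\]
Put $R=R(0)$ and $W=(2,5)$. Let $z\in\Cu(E)$ generate an ideal $I$ containing $R_W$, so that the image $P$ of $\chi_{3,4}(R)$ in $E/I$ is a projection. Assume that $PSP$ is connected to $P$ within the invertible elements of $P(E/I)P$.

Then, for all integers $J,M\geq1$, there is $y\in\Cu(E)$ such that $My\leq Jdz$ and
\[
d^J\big[(R(\cdot)-6)_+\big]\leq d^J\big([R]+(2d+1)[R_W]\big)+y\quad\text{in }\Cu(\CC([0,J],E))\,.
\]
\end{theorem}

\begin{proof}
We write $\langle s,t\rangle=\chi_{s,t}(R)$ and $f=\langle5,6\rangle$. The symbol $\approx$ means equality up to an error in norm that tends to zero with $\gamma$, uniformly in all the other data. Choose
\[
2<u_0<u_1<\dots<u_J=3\,,\qquad4=t_0<t_1<\dots<t_J<5\,.
\]
Call a trace $\tau$ \emph{good} if $d_\tau(z)<\infty$. A good trace is densely finite on $I$. It therefore gives a Radon measure $\mu$ on $W$ with $\tau(g(R))=\int g\,d\mu$ for $g\in\CC_c(W)_+$, and $d_\tau(R_U)=\mu(U)$ for open intervals $U\subseteq W$.

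\smallskip
\emph{Step 1: an exact shift of index zero.} Apply Lemma \ref{lem:perturb} to $\langle3,4\rangle S$ and $\langle3,4\rangle^2$, and rescale the result. For small $\gamma$ we obtain a contraction $\sigma\approx\langle3,4\rangle S$ such that $\sigma\sigma^*\in\Her((R-3)_+)$, and such that $\sigma^*\sigma$ is a continuous function of $R$ equal to $0$ on $[0,3]$ and to $1$ on $[4,7]$. Note that $\sigma f\approx Sf$.

Let $k=\langle s,s'\rangle$ with $2<s<s'\leq3$, and $p=\langle t,t'\rangle$ with $4\leq t<t'\leq t_J$. Since $k\sigma=\sigma$, the element $k-\sigma p\sigma^*$ is a positive contraction. We claim that
\begin{equation}\label{eq:index}
\tau(k-\sigma p\sigma^*)\geq\tau(k-p)\geq\mu([s',t])\quad\text{for every good }\tau\,.
\end{equation}
The image $\bar\sigma$ of $\sigma$ in $E/I$ is an isometry in $P(E/I)P$, and $\|\bar\sigma-PSP\|<1$ if $\gamma$ is small. Thus $\bar\sigma^*PSP$ is at distance less than one from $P$. By the assumption on $PSP$, it follows that $\bar\sigma$ is a unitary connected to $P$. The algebra $H=\Her((R-t_J)_+)$ maps onto $P(E/I)P$, so $\bar\sigma+1-P$ lifts to a unitary $U\in1+H$. Both $p$ and $\sigma^*\sigma$ act as units on $H$, and hence commute with $U$. Put
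\[
F=\sigma U^*p^{1/2}+(1-k)^{1/2}\,.
\]
Then $F\in1+I$, $1-F^*F=k-p$ and $1-FF^*=k-\sigma p\sigma^*$. Now Lemma \ref{lem:index} gives \eqref{eq:index}.

\smallskip
\emph{Step 2: the inductive statement.} For $l=0,\dots,J$ and $m=d^l$, we shall find $y\in\Cu(E)$, positive elements $b,c\in M_N(E)$, and contractions $v_0,\dots,v_l\in M_{N\times m}(E)$, for some $N$, with the properties below. Whenever $S$, $\sigma$ or a function of $R$ is multiplied by a matrix, it stands for its diagonal amplification.
\begin{enumerate}[{\rm (a)}]
\item $c$ and all $v_iv_i^*$ belong to $\Her(b)$, and
\[
[b]\leq m\big([R]+(2d+1)[R_W]\big)+y\,,\qquad d^{J-l}My\leq ldz\,.
\]
\item $v_i^*v_if=f$ for $i\leq l$, and $v_{i+1}f\approx v_iSf$ for $i<l$.
\item $v_l^*v_l(R-t_l)_+=(R-t_l)_+$ and $cv_l(R-t_l)_+=0$.
\item $d_\tau(c)+m\mu((u_0,u_l))\geq m(2d+1)\mu(W)$ for every good $\tau$.
\end{enumerate}
One should think of $c$ as room in $b$ that $v_l$ leaves unused. For $l=0$, take $y=0$, $b=R\oplus R_W^{\oplus(2d+1)}$, $c=0\oplus R_W^{\oplus(2d+1)}$, and let $v_0$ be the column with entries $\langle3,4\rangle,0,\dots,0$.

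\smallskip
\emph{Step 3: from $l$ to $l+1$.} Choose $u_l<u'<u''<u_{l+1}$ and $t_l<t'<t''<t_{l+1}$, and set
\begin{gather*}
g=\langle u',u''\rangle\,,\quad k=\langle u'',u_{l+1}\rangle\,,\quad h=\langle t_l,t'\rangle\,,\quad p=\langle t'',t_{l+1}\rangle\,,\\
j=\langle u_l,u'\rangle-\langle t',t''\rangle\,.
\end{gather*}
Thus $j(g-h)=g-h$ and $gk=k$. Let $j_0$ be the value at $R$ of a function in $\CC_c(W)_+$ which is $1$ on $[u_0,t_J]$. Then $j_0j=j$ and $[j_0]\ll[R_W]$.

By (d), $d_\tau(c)\geq2dm\mu(W)$ for every good $\tau$. Lemma \ref{lem:remainder} provides $c_1\in E_+$ with
\[
dm[j_0]\leq d[c]+[c_1]\,,\qquad d^JM[c_1]\leq dz\,.
\]
Replace $b$ by $b^{\oplus d}\oplus c_1$, $y$ by $dy+[c_1]$, and each $v_i$ by $v_i^{\oplus d}$ with a row of zeros added. The inequalities in (a) now hold for $l+1$. Put $\tilde c=c^{\oplus d}\oplus c_1$, so that (c) holds with $\tilde c$ in place of $c$.

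We first extend $v_l$ downwards, using part of $\tilde c$. By (C2), there is a matrix $x$ with $dm$ columns such that $x^*x=(j_0-1/2)_+$ and $xx^*\in\Her(\tilde c)$. Put
\[
w_0=\sqrt2\,xj^{1/2}\,,\quad w=w_0(g-h)^{1/2}\,,\quad q=w_0w_0^*\,,\quad c'=(1-q)\tilde c(1-q)\,.
\]
Then $w_0^*w_0=j$, $w^*w=g-h$ and $qw=w$. Hence $c'w=0$. Also $c'\in\Her(\tilde c)$ and $\tilde c\leq2c'+2q\tilde cq$, so that for good $\tau$
\begin{equation}\label{eq:cost}
d_\tau(c')\geq d\cdot d_\tau(c)-dm\,\mu((u_l,t''))\,.
\end{equation}
Let $\tilde v=v_lh^{1/2}+w$. By (c), $v_lh^{1/2}$ is annihilated on the left by $\Her(\tilde c)$, and therefore
\[
\tilde v^*\tilde v=g\,,\qquad c'\tilde v=0\,,\qquad\tilde vf=v_lf\,.
\]

Next we shift, and collect the room that this frees. Put $r=k-\sigma p\sigma^*$, and define
\[
v_{l+1}=\tilde v\sigma\,,\qquad c_{\mathrm{new}}=c'+\tilde vr\tilde v^*\,.
\]
Both $v_{l+1}v_{l+1}^*$ and $c_{\mathrm{new}}$ lie in $\Her(b)$, which completes (a). We have $v_{l+1}^*v_{l+1}=\sigma^*\sigma$ and
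\[
v_{l+1}f\approx\tilde vSf\approx\tilde vfS=v_lfS\approx v_lSf\,.
\]
This is (b), and the error does not depend on $l$. Condition (c) follows from $c'\tilde v=0$ and $r\sigma(R-t_{l+1})_+=0$. Finally, the two summands of $c_{\mathrm{new}}$ are orthogonal, and $[\tilde vr\tilde v^*]=dm[r]$ because $gr=r$. By \eqref{eq:index}, $d_\tau(r)\geq\mu([u_{l+1},t''])$. Together with \eqref{eq:cost}, this yields
\[
d_\tau(c_{\mathrm{new}})\geq d\cdot d_\tau(c)-dm\,\mu((u_l,u_{l+1}))\,,
\]
and (d) follows, since $(u_0,u_l)$ and $(u_l,u_{l+1})$ are disjoint.

\smallskip
\emph{Step 4: conclusion.} Take the data for $l=J$. Put $V(i)=v_iS^{-i}$ for $i=0,\dots,J$, interpolate linearly, and let $X(s)=V(s)\chi_{5,6}(R(s))$. Then $XX^*$ lies in the hereditary subalgebra generated by the constant function $b$. For $s\in[i,i+1]$ we have $\chi_{5,6}(R(s))\approx S^ifS^{-i}$, and (b) gives $v_{i+1}S^{-1}f\approx v_if$. Hence $X(s)\approx v_ifS^{-i}$, and
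\[
X(s)^*X(s)\approx\chi_{5,6}(R(s))^2\otimes1_{d^J}\,.
\]
Fix $\gamma$ so small that this last error is at most $1/2$. Then $d^J[(R(\cdot)-6)_+]\leq[b]$ by (C1), and the theorem follows from (a).
\end{proof}

\section{Rotating eigenvalues and the invariant $\Cu(A\otimes D)$}

We now apply Theorem \ref{thm:path} to the maps from which our examples will be made, and then explain how to pass to inductive limits. Define $\rho_{n,J}\colon\CC(\T)\to\CC([0,1],M_n)$ by
\[
\rho_{n,J}(a)(t)=\diag\big(a(e^{2\pi\mathrm i(j+Jt)/n})\big)_{j=1}^n\,.
\]
Fix finite sets $F_1\subseteq F_2\subseteq\cdots\subset\DD$ such that $F_n$ is $1/n$-dense. A triple $(n,J,m)$ of positive integers is \emph{admissible} if $(n!)^J$ divides $m$. For such a triple, and $i\in\{0,1\}$, put
\[
\beta^i=\big(\rho_{n,iJ}\oplus\rho_{n,0}^{\oplus n}\big)^{\oplus m}\,,\qquad\eta=\bigoplus_{x\in F_n}\ev_x^{\oplus nJ}\,.
\]
We also regard $\beta^i$ as a map on $\CC(\DD)$, by restriction to $\T$. It takes values in matrices of size $mn(n+1)$. The range of $\beta^0$ is finite dimensional, whereas the coordinate function $\zeta$ satisfies
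\begin{equation}\label{eq:det}
\det\beta^1(\zeta)(t)=e^{2\pi\mathrm imJt}\det\beta^1(\zeta)(0)\,.
\end{equation}

\begin{proposition}\label{prop:rotation}
Let $D$ have finite nuclear dimension, let $a\in\CC(\DD,D\otimes\KK)_+$, and let $\epsilon>0$. There is $n_0$ such that, for every admissible $(n,J,m)$ with $n\geq n_0$, every $i\in\{0,1\}$ and every $M\geq1$, some $y\in\Cu(\CC([0,1],D))$ satisfies
\[
[\beta^i((a-\epsilon)_+)]\leq[\beta^{1-i}(a)]+y\quad\text{and}\quad My+[\eta((a-\epsilon)_+)]\leq[\eta(a)]\,.
\]
\end{proposition}

\begin{proof}
Replacing $a$ by $\min(6a/\epsilon,7)$, we may assume that $0\leq a\leq7$ and $\epsilon=6$. Put $d=2\dim_{\mathrm{nuc}}D+2$ and $g=\chi_{1,2}-\chi_{5,6}$. Choose $n_0\geq2(2d+1)$ such that each of $a$, $\chi_{3,4}(a)$ and $g(a)$ changes by at most $\min(\gamma,1/2)$ between points at distance at most $2\pi/n_0$.

Let $E=\CC([0,1],M_n(D\otimes\KK))$ and $J'=(1-i)J$. Define $R(s)\in E$ by
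\[
R(s)(t)=\diag\big(a(e^{2\pi\mathrm i(j+J't+(2i-1)s)/n})\big)_{j=1}^n\,.
\]
Then $R=R(0)=\rho_{n,J'}(a)$ and $R(Jt)(t)=\rho_{n,iJ}(a)(t)$. The displayed conditions of Theorem \ref{thm:path} hold, with $S\in M_n$ a cyclic permutation matrix.

Let $z=\sum_{x\in F_n}[g(a(x))]$. It generates the ideal $I=\CC([0,1],M_n(I_0))$, where $I_0\subseteq D\otimes\KK$ is generated by the $g(a(x))$. Modulo $I_0$, the spectrum of $a(x)$ misses $(1,6)$ for $x\in F_n$, and so it misses $W=(2,5)$ for every $x\in\DD$. Thus $R_W\in I$, and the images $P(x)$ of $\chi_{3,4}(a(x))$ form a continuous family of projections over $\DD$. For $r\in[0,1]$, define $P_r\in E/I$ by
\[
P_r(t)=\diag\big(P(re^{2\pi\mathrm i(j+J't)/n})\big)_{j=1}^n\,.
\]
As $\|SP_rS^*-P_r\|\leq1/2$, the element $P_rSP_r$ is invertible in $P_r(E/I)P_r$. For $r=0$ it is $S\otimes P(0)$, which is connected to the unit of that corner. Conjugating by a continuous path of unitaries that carries $P_r$ to $P_1$, we see that the same is true for $r=1$. Hence Theorem \ref{thm:path} applies. Use it with $mM$ in place of $M$, restrict to the line $s=Jt$, and multiply by the integer $m/d^J$. We get $y$ with $My\leq nJz$ and
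\begin{equation}\label{eq:rot}
m[\rho_{n,iJ}((a-6)_+)]\leq m[\rho_{n,J'}(a)]+m(2d+1)[R_W]+y\,.
\end{equation}

Put $w=\rho_{n,0}(g(a))$. We claim that $[R_W]\leq2[w]$. Choose continuous $\kappa_0,\kappa_1\colon[0,1]\to[0,1]$ with $\max(\kappa_0,\kappa_1)=1$, such that $\kappa_\nu$ is supported in the set where $J't$ is within $2/3$ of $2\mathbb Z+\nu$. On each component of this set, $g(R)$ is within $1/2$ of the conjugate of $w$ by a fixed permutation matrix. There are therefore continuous $U_\nu\colon[0,1]\to\mathrm U(n)$ with $\|\kappa_\nu(g(R)-U_\nu wU_\nu^*)\|\leq1/2$, whence $(\kappa_\nu g(R)-1/2)_+\precsim w$. Since $g=1$ on $W$, functional calculus gives $R_W\precsim\sum_\nu(\kappa_\nu g(R)-1/2)_+$, and the claim follows.

The middle term on the right of \eqref{eq:rot} is thus at most $mn[w]$. Both required inequalities now follow from $[g(a)]+[(a-6)_+]\leq[a]$.
\end{proof}

Let $\xi$ be the tautological line bundle over $\CP^N$, viewed as a projection in $\CC(\CP^N,M_{N+1})$. Given an admissible triple, define homomorphisms
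\begin{equation}\label{eq:pi}
\pi^i=(\beta^i\otimes\xi)\oplus\eta\colon\CC(\DD)\to\CC([0,1]\times\CP^N)\otimes\KK\,.
\end{equation}

\begin{corollary}\label{cor:blind}
Let $\epsilon>0$.
\begin{enumerate}[{\rm (i)}]
\item Let $D$ have locally finite nuclear dimension, and $a\in\CC(\DD,D\otimes\KK)_+$. There is $n_0$ such that $\pi^i((a-\epsilon)_+)\precsim\pi^{1-i}(a)$ for $i=0,1$, all admissible triples with $n\geq n_0$, and all $N$.
\item Let $D$ be locally subhomogeneous, and $a\in\CC(\T,D\otimes\KK)_+$. There is $n_0$ such that $\beta^i((a-\epsilon)_+)\precsim\beta^{1-i}(a)$ for $i=0,1$ and all admissible triples with $n\geq n_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $a'\geq0$ and $\|a-a'\|\leq\epsilon/3$, then $(a-\epsilon)_+\precsim(a'-2\epsilon/3)_+$ and $(a'-\epsilon/3)_+\precsim a$. We may therefore assume that $D$ has finite nuclear dimension, that $a$ takes values in some $M_k(D)$, and, in (ii), that $D$ is subhomogeneous.

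For (i), use Proposition \ref{prop:rotation} with $M=N+1$, tensor the first inequality with $\xi$, and note that $y\otimes\xi\leq(N+1)y$. For (ii), extend $a$ radially to $\DD$. The ranks of $\eta(a)$ in the irreducible representations of $D$ are bounded. If $M$ exceeds this bound, then $My\leq[\eta(a)]$ forces $y=0$.
\end{proof}

Suppose now that we are given unital nuclear algebras $A_1,A_2,\dots$ and, for each $l$, two unital embeddings $\varphi_l^0,\varphi_l^1\colon A_l\to A_{l+1}$. For $\theta\in\{0,1\}^\N$, put
\[
A_\theta=\varinjlim(A_l,\varphi_l^{\theta_l})\,,
\]
and let $\varphi^\theta_{k,l}\colon A_k\to A_l$ be the composite maps. We say that this double system is \emph{invisible to $D$} if, for every $k$, every $a\in(A_k\otimes D\otimes\KK)_+$ and every $\epsilon>0$, there is $n_0\geq k$ such that
\[
\varphi^\theta_{k,l}((a-\epsilon)_+)\precsim\varphi^{\theta'}_{k,l}(a)\quad\text{for all }l\geq k\,,
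\]
whenever $\theta_n=\theta'_n$ for all $n<n_0$.

\begin{proposition}\label{prop:natural}
If a double system is invisible to every $D\in\mathcal D$, then the algebras $A_\theta$ are pairwise $\mathcal D$-indistinguishable.
\end{proposition}

\begin{proof}
For each $\theta$ there is a canonical embedding
\[
\iota_\theta\colon A_\theta\otimes D\otimes\KK\to\Pi=\prod_l(A_l\otimes D\otimes\KK)\Big/\bigoplus_l(A_l\otimes D\otimes\KK)\,.
\]
It is natural in $D$, and $\iota_\theta(1\otimes x)$ does not depend on $\theta$. We show that $\Cu(\iota_\theta)$ is an order-embedding whose range does not depend on $\theta$. Then $\alpha_D=\Cu(\iota_{\theta'})^{-1}\circ\Cu(\iota_\theta)$ has all the required properties.

Suppose that $\iota_\theta(a)\precsim\iota_\theta(b)$, and let $\epsilon>0$. Choose $\delta>0$ with $(a-\epsilon)_+\precsim(b-2\delta)_+$ in $\Pi$, and positive elements $a'$, $b'$ from a finite stage with $\|a-a'\|\leq\epsilon$ and $\|b-b'\|\leq\delta$. Then $(a'-2\epsilon)_+\precsim(b'-\delta)_+$ in $\Pi$. By (C4), $(a'-3\epsilon)_+\precsim(b'-\delta)_+$ at some later stage. Hence $(a-4\epsilon)_+\precsim b$ in $A_\theta\otimes D\otimes\KK$, and so $a\precsim b$.

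Now fix $\theta$ and $\theta'$, and let $a\in(A_k\otimes D\otimes\KK)_+$ and $\epsilon>0$. Choose $n_0$ as in the definition of invisibility for both $(a-\epsilon)_+$ and $(a-3\epsilon)_+$, with tolerance $\epsilon$. For $l\geq n_0$ put
\[
a_l=\varphi^\theta_{k,l}(a)\,,\qquad b_l=\varphi^{\theta'}_{n_0,l}\,\varphi^\theta_{k,n_0}((a-2\epsilon)_+)\,.
\]
Then $(a_l-4\epsilon)_+\precsim(b_l-\epsilon)_+$ and $b_l\precsim(a_l-\epsilon)_+$. By (C4), the class of $(b_l)$ in $\Cu(\Pi)$ lies between those of $((a_l-4\epsilon)_+)$ and $(a_l)$, and it belongs to the range of $\Cu(\iota_{\theta'})$.

By approximation and (C1), whenever $x'\ll x$ in $\Cu(A_\theta\otimes D)$ there is thus an element of $\Cu(A_{\theta'}\otimes D)$ whose image lies between the images of $x'$ and $x$. Apply this to consecutive terms of a $\ll$-increasing sequence with supremum $x$. The resulting sequence in $\Cu(A_{\theta'}\otimes D)$ is increasing, since $\Cu(\iota_{\theta'})$ is an order-embedding, and its supremum has the same image as $x$. By symmetry, the two ranges agree.
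\end{proof}

\section{Determinants on a subbundle}

In this section we show that the winding in \eqref{eq:det} can still be detected after further summands have been added, provided a certain Euler class does not vanish. Throughout, $Y$ is a closed manifold, possibly a point, and bundles over $Y$ are pulled back to $[0,1]\times Y$ without change of notation. The zero bundle has Euler class $1$.

\begin{lemma}\label{lem:euler}
Let $V$ be a complex vector bundle over $Y$ with $e(V)\neq0$, and let $Z$ be the zero set of a section of $V$ over $X=[0,1]\times Y$. If $\nu\colon Z\to\R$ is continuous and has finite range, then there are points $(0,y_0)$ and $(1,y_1)$ in $Z$ at which $\nu$ takes the same value.
\end{lemma}

\begin{proof}
Otherwise, $Z$ is the disjoint union of closed sets $Z_0$ and $Z_1$ such that $Z_i$ misses $\{1-i\}\times Y$. Choose a continuous $f\colon X\to[0,1]$ equal to $i$ on $Z_i\cup(\{i\}\times Y)$, for $i=0,1$. The open sets $U=\{0<f<1\}$ and $U'=\{f\neq1/2\}$ cover $X$. The section has no zeros on $U$, so $e(V)$ comes from $H^*(X,U)$. Let $\omega\in H^1(X,\partial X)$ be the pullback of the generator of $H^1([0,1],\{0,1\})$ under the projection. As $f$ is homotopic to the projection relative to $\partial X$, the class $\omega$ comes from $H^1(X,U')$. Thus $\omega\smile e(V)$ comes from $H^*(X,U\cup U')=0$. But multiplication by $\omega$ is an isomorphism $H^*(Y)\to H^{*+1}(X,\partial X)$, a contradiction.
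\end{proof}

Let $H\oplus H'$ be a Hermitian bundle over $Y$, where $H=L\otimes\C^q$ for a line bundle $L$, and let $B$ be the algebra of sections of $\End(H\oplus H')$ over $[0,1]\times Y$. The compression of $b\in B$ to $H$ is a function $b_H\colon[0,1]\times Y\to M_q$. We say that $x\in B$ \emph{winds $w$ times on $H$} if $x_H(t,y)=u(t)$ is a unitary independent of $y$, and $\det u(t)=e^{2\pi\mathrm iwt}\det u(0)$.

\begin{proposition}\label{prop:winding}
Assume that $e(\Hom(H,H'))^k\neq0$, and that $x\in B$ winds $w$ times on $H$. Let $b_1,\dots,b_k\in B$, and let $Z$ be the set of points at which they all leave the fibre of $H$ invariant. Let $v\colon Z\to M_q$ be continuous, with $\|v-x_H\|<1$ on $Z$. Suppose that $\det v=ce^{\mathrm ig}$, where $c$ has finite range and $g\colon Z\to[-G,G]$ is continuous. Then
\[
2\pi|w|\leq\pi q+2G\,.
\]
\end{proposition}

\begin{proof}
The set $Z$ is the zero set of a section of $\Hom(H,H')^{\oplus k}$. On $Z$ we have $\|x_H^*v-1\|<1$, so $\ell=\operatorname{Im}\Tr\log(x_H^*v)$ is continuous and $|\ell|\leq\pi q/2$. The continuous function $\nu=2\pi wt+\ell-g$ satisfies $e^{\mathrm i\nu}\det u(0)=c/|c|$. As $Z$ is compact, $\nu$ has finite range. Compare its values at the two points given by Lemma \ref{lem:euler}.
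\end{proof}

\begin{corollary}\label{cor:finite}
If $e(\Hom(H,H'))\neq0$ and $x$ winds $q$ times on $H$, then $\|x-b\|\geq1$ for every $b\in B$ with finite spectrum.
\end{corollary}

\begin{proof}
Where $b$ leaves $H$ invariant, the eigenvalues of $b_H$ lie in the spectrum of $b$, so $\det b_H$ takes finitely many values. If $\|x-b\|<1$, Proposition \ref{prop:winding} with $k=1$, $v=b_H$ and $G=0$ gives $2\pi q\leq\pi q$, which is false.
\end{proof}

\section{The three families}

We are now in a position to construct the examples. A stable isomorphism class of separable algebras contains only countably many isomorphism classes of unital algebras, because a separable algebra has only countably many equivalence classes of projections. It will therefore suffice to find indistinguishable algebras indexed by $\theta\in\{0,1\}^\N$, with each isomorphism class occurring for only countably many $\theta$.

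For the first two families, put $J_n=n(n+1)$. Choose $m_n$ so that $(n,J_n,m_n)$ is admissible, and so that the numbers $q_n=m_nJ_n$ and their odd parts are greater than one and strictly increasing. Let $\beta_n^i$ and $\eta_n$ be the corresponding maps. Then $\beta_n^i$ has size $q_n$, and the determinant in \eqref{eq:det} winds $q_n$ times.

\begin{theorem}\label{thm:liminal}
There are unital AH algebras $A_\theta$, $\theta\in\{0,1\}^\N$, with only finite dimensional irreducible representations, which are indistinguishable by coefficients of locally finite nuclear dimension, and such that $A_\theta\cong A_{\theta'}$ only if $\theta_n=\theta'_n$ for all large $n$.
\end{theorem}

\begin{proof}
Let $k_n$ be the dimension of $\eta_n$, and $N_n=q_nk_n$. Over $\CP^{N_n}$, let $H_n=\xi\otimes\C^{q_n}$ and let $H'_n$ be trivial of rank $k_n$. Then $e(\Hom(H_n,H_n'))=\pm c_1(\xi)^{N_n}\neq0$. Let $B_n$ be the algebra of sections of $\End(H_n\oplus H_n')$ over $[0,1]\times\CP^{N_n}$, and let $\pi_n^i\colon\CC(\DD)\to B_n$ be the unital maps given by \eqref{eq:pi}. Define
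\[
A_l=\CC(\DD)\oplus B_1\oplus\dots\oplus B_{l-1}\,,\qquad\varphi_l^i(a,b)=(a,b,\pi_l^i(a))\,.
\]
By Corollary \ref{cor:blind}(i), applied to each summand, this double system is invisible to every $D$ of locally finite nuclear dimension, so Proposition \ref{prop:natural} applies. The limits are
\[
A_\theta=\Big\{(a,(b_n))\in\CC(\DD)\oplus\prod B_n\;\Big|\;\|b_n-\pi_n^{\theta_n}(a)\|\to0\Big\}\,.
\]
They are extensions of $\CC(\DD)$ by $\bigoplus B_n$, so their irreducible representations are finite dimensional.

The simple quotients of $B_n$ are all isomorphic to $M_{q_n+k_n}$, and the ideal $B_n$ is the intersection of the kernels of those simple quotients of $A_\theta$ that are not. Hence an isomorphism $\Theta\colon A_{\theta'}\to A_\theta$ maps $B_n$ onto $B_n$, and acts on the $n$th coordinate by an automorphism of $B_n$. Let $x=(\zeta,(\pi_n^{\theta_n}(\zeta)))\in A_\theta$, and suppose that $\theta_n=1$ and $\theta_n'=0$ for infinitely many $n$. For large such $n$, the $n$th coordinate of $\Theta^{-1}(x)$ is at distance less than one from the finite dimensional algebra $\pi_n^0(\CC(\DD))$. Thus $\pi_n^1(\zeta)$ is at distance less than one from a finite dimensional C$^*$-subalgebra of $B_n$. Since it winds $q_n$ times on $H_n$, this contradicts Corollary \ref{cor:finite}. The same argument applies to $\Theta^{-1}$.
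\end{proof}

\begin{theorem}\label{thm:at}
There are unital A$\T$ algebras indexed by $\theta\in\{0,1\}^\N$ that absorb $M_{2^\infty}$, are indistinguishable by locally subhomogeneous coefficients, and are isomorphic only if their indices eventually agree.
\end{theorem}

\begin{proof}
Repeat the previous construction with $\T$ in place of $\DD$, with $B_n=\CC([0,1],M_{q_n})$, and with $\beta_n^i$ in place of $\pi_n^i$. Our algebras are $A_\theta\otimes M_{2^\infty}$. If $D$ is locally subhomogeneous, then so is $M_{2^\infty}\otimes D$. Hence they are indistinguishable, by Corollary \ref{cor:blind}(ii) and Proposition \ref{prop:natural}.

By the choice of $q_n$, the algebras $M_{q_n}\otimes M_{2^\infty}$ are isomorphic neither to each other nor to $M_{2^\infty}$. So an isomorphism again preserves each ideal $B_n\otimes M_{2^\infty}$. If the indices do not eventually agree, we find as before an $n$ such that $\beta_n^1(\zeta)\otimes1$ is at distance less than one from a finite dimensional C$^*$-subalgebra of $B_n\otimes M_{2^\infty}$. Conjugating by a unitary close to $1$, we may assume that this subalgebra lies in some $B_n\otimes M_{2^j}$. This contradicts Corollary \ref{cor:finite}, with $Y$ a point, $H'=0$ and $q=2^jq_n$.
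\end{proof}

\begin{theorem}\label{thm:simple}
There are simple unital AH algebras $A_\theta$, $\theta\in\{0,1\}^\N$, which are indistinguishable by locally subhomogeneous coefficients, and such that each isomorphism class occurs for only countably many $\theta$.
\end{theorem}

\begin{proof}
We choose new parameters. The algebras of the system will be $A_n=C_n\oplus B_n$, where $C_n=M_{r_n}(\CC(\T))$ and $B_n$ is the algebra of sections of $\End(V_n)$ over $X_n$, with
\[
X_n=\prod_{j<n}\big([0,1]\times\CP^{N_j}\big)\,,\qquad V_n=\C\oplus\bigoplus_{j<n}\xi_j\otimes\C^{q_j}\,.
\]
Here $\xi_j$ is the tautological bundle of the $j$th factor, and products carry the maximum metric. We start with $r_1=1$ and $X_1$ a point.

Given $A_n$, let $\ev_n\colon A_n\to M_{k_n}$ be the direct sum of the irreducible representations at the points of finite $1/n$-dense subsets of $\T$ and of $X_n$. Put
\[
s_n=n(n+1)r_n+k_n\,,\qquad G_n=2\pi\Big(1+\sum_{j<n}J_j\Big)\,,
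\]
and choose an integer $J_n$ with
\begin{equation}\label{eq:J}
2\pi J_n>(\pi+2G_n)s_n\,.
\end{equation}
Set $m_n=(n!)^{J_n}$, $q_n=m_ns_n$, $N_n=3q_n\rank V_n$, and $r_{n+1}=r_n+q_nk_n$. Let $\beta_n^i$ correspond to $(n,J_n,m_n)$, with the new interval as its parameter, and define
\[
\varphi_n^i(c,b)=\Big(c\oplus\ev_n(c,b)^{\oplus q_n}\,,\;b\oplus\big(\big(\beta_n^i(c)\oplus\ev_n(c,b)^{\oplus m_n}\big)\otimes\xi_n\big)\Big)\,.
\]
If $a\in A_k$ is non-zero, then $\ev_n(\varphi^\theta_{k,n}(a))\neq0$ for large $n$, and then $\varphi^\theta_{k,n+1}(a)$ is full in $A_{n+1}$. Thus each $A_\theta$ is simple.

\smallskip
\emph{Invisibility.} Let $D$ be locally subhomogeneous, $a=(c,b)\in(A_k\otimes D\otimes\KK)_+$, and $\epsilon>0$. Choose $n_0\geq k$ for $c$ and $\epsilon$ as in Corollary \ref{cor:blind}(ii), and let $\theta$ and $\theta'$ agree below $n_0$. We can write
\[
\varphi^\theta_{k,l}(a)=\big(c\oplus\kappa_l^\theta(a),\lambda_l^\theta(a)\big)\,,
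\]
where $\kappa_l^\theta$ is a finite dimensional representation of $A_k$, and $\kappa^\theta_k=0$. We show by induction that
\[
\kappa_l^\theta((a-\epsilon)_+)\precsim\kappa_l^{\theta'}(a)\quad\text{and}\quad\lambda_l^\theta((a-\epsilon)_+)\precsim\lambda_l^{\theta'}(a)\,.
\]
This is clear for $l\leq n_0$. If it holds for some $l\geq n_0$, then the corresponding comparison holds for $\varphi_{k,l}$, and hence for $\ev_l\circ\varphi_{k,l}$. Now $\kappa_{l+1}^\theta$ is a sum of $\kappa_l^\theta$ and copies of $\ev_l\circ\varphi^\theta_{k,l}$. Likewise, $\lambda_{l+1}^\theta(a)$ is a sum of $\lambda_l^\theta(a)$, copies of $\kappa_l^\theta(a)\otimes\xi_l$ and of $\ev_l(\varphi_{k,l}^\theta(a))\otimes\xi_l$, and the term $\beta_l^{\theta_l}(c)\otimes\xi_l$. The last term is covered by the choice of $n_0$, which completes the induction. So the system is invisible to $D$, and Proposition \ref{prop:natural} applies.

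\smallskip
\emph{Non-isomorphism.} Let $u_\theta\in A_\theta$ be the image of the unitary $(\zeta,1)\in A_1$. We claim that, if $\theta\neq\theta'$, every isomorphism $\Theta\colon A_{\theta'}\to A_\theta$ satisfies
\[
\|\Theta(u_{\theta'})-u_\theta\|\geq1\,.
\]
Since a separable algebra has no uncountable $1$-separated subset, this will finish the proof.

Suppose that the claim fails. Replacing $\Theta$ by its inverse if necessary, we may fix $n$ with $\theta_n=1$ and $\theta'_n=0$. The component of $u_{\theta'}$ in $B_{n+1}$ is block diagonal. Its block on $\xi_j\otimes\C^{q_j}$ is the direct sum of $\beta_j^{\theta'_j}(\zeta)$ and a constant unitary, so it has a logarithm of norm at most $2\pi(1+\theta_j'J_j)$. This component is therefore $e^{\mathrm ih}$ for a self-adjoint $h\in B_{n+1}$ with $\|h\|\leq G_n$. The unit $p$ of $C_{n+1}$ is the unit of a copy of $M_r$, where $r=r_{n+1}>q_n$, and $(u_{\theta'}-e^{\mathrm ih})(1-p)=0$.

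Apply $\Theta$, and perturb the images of $h$ and $M_r$ into a finite stage. We obtain $l>n$, a copy of $M_r$ in $A_l$ with unit $p$, and a self-adjoint $h\in A_l$, such that
\begin{equation}\label{eq:close}
\|h\|\leq G_n\,,\qquad\|(u-e^{\mathrm ih})(1-p)\|<1\,,
\end{equation}
where $u=\varphi^\theta_{1,l}(\zeta,1)$. Let $b$ generate this copy of $M_r$ as a C$^*$-algebra. Pass to the summand $B_l$, and set all interval coordinates other than the $n$th equal to zero. We are then in the situation of Section 4, with $Y=\prod_{j<l}\CP^{N_j}$, $H=\xi_n\otimes\C^{q_n}$, and $H'$ the sum of the remaining summands of $V_l$. By \eqref{eq:det}, $u$ winds $m_nJ_n$ times on $H$.

Put $x_j=c_1(\xi_j)$. Upon fixing a point in each factor with $j<n$, the class $e(\Hom(H,H'))^3$ restricts to
\[
(-x_n)^{N_n}\prod_{n<j<l}(x_j-x_n)^{3q_nq_j}=(-x_n)^{N_n}\prod_{n<j<l}x_j^{3q_nq_j}\,.
\]
This is not zero, because $3q_nq_j\leq N_j$. Let $Z$ be the set where $h$, $b$ and $b^*$ leave $H$ invariant. At a point of $Z$, the fibre of $H$ carries a representation of $M_r$. Its dimension is $q_n<r$, so this representation is zero, and $p$ vanishes on the fibre. By \eqref{eq:close}, $\|u_H-e^{\mathrm ih_H}\|<1$ on $Z$. Proposition \ref{prop:winding}, with $v=e^{\mathrm ih_H}$, $c=1$ and $g=\Tr h_H$, now gives
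\[
2\pi m_nJ_n\leq(\pi+2G_n)q_n\,,
\]
contrary to \eqref{eq:J}.
\end{proof}

Theorems \ref{thm:liminal}, \ref{thm:simple} and \ref{thm:at}, together with the observation at the start of this section, prove parts (i), (ii) and (iii) of the Theorem in the Introduction.

\begin{remark}\label{rem:open}
Two questions remain open here. First, we do not know whether the simple algebras of Theorem \ref{thm:simple} can be replaced by simple unital AH algebras that are indistinguishable by all coefficients of finite nuclear dimension. Our proof for such coefficients uses a disc spanning the rotating ring, whereas the proof of Theorem \ref{thm:simple} uses that $\zeta$ is unitary. Second, we do not know whether $D\mapsto\Cu(A\otimes D)$, considered on \emph{all} separable C$^*$-algebras, is a complete invariant for unital AH algebras up to stable isomorphism. By Theorem \ref{thm:liminal}, a proof that it is would have to use coefficients that do not have locally finite nuclear dimension, even for algebras of type I.
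\end{remark}

\end{document}
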